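# A short proof of the KKL-type theorem for arbitrary high-dimensional expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopkins (2026) proved that on a two-sided local spectral expander, a set that is not unusually dense in any link expands under the down-up walk. We give a half-page proof from first principles: reveal the vertices of a random face one at a time, and bound the variance lost at each step by Cauchy–Schwarz. The proof improves the constant and removes the two-sidedness assumption. The same viewpoint proves Hopkins's other main result, the local-to-global theorem for small-set expansion, in a few lines and with no error term. It also yields the sharper main term that he conjectured, with a dimension-dependent error.

## 1. Introduction

### Notation

Let $X$ be a finite pure simplicial complex whose top faces have $d$ vertices and carry a probability distribution of full support. Write $X(j)$ for the set of faces with $j$ vertices.

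Draw a top face, list its vertices in uniformly random order $v_1,\dots,v_d$, and put $\tau_j=\{v_1,\dots,v_j\}$. The sequence $(v_a)$ is exchangeable, and the law of $\tau_j$ is the usual measure on $X(j)$. Given $v_1,\dots,v_j$, the remaining vertices form a randomly ordered top face of the *link* of $\tau_j$. In particular, their law depends only on the set $\tau_j$.

For $\tau\in X(j)$ with $j\le d-2$, the *link walk* $A_\tau$ is the reversible chain that steps from $v_{j+1}$ to $v_{j+2}$, conditionally on $\tau_j=\tau$. Fix $k\le d$ and numbers $\gamma_j$ with
$$\max_{\tau\in X(j)}\lambda_2(A_\tau)\le\gamma_j\le 1 .$$
This covers both conventions used in [9], where $\gamma_j$ is either this maximum or its positive part. Put
$$\gamma_j^-=\min_{\tau\in X(j)}\lambda_{\min}(A_\tau),\qquad P_i=\prod_{j=i}^{k-2}(1-\gamma_j).$$

Throughout, $f:X(k)\to\{0,1\}$ has mean $\mu>0$, and we identify $f$ with the random variable $f(\tau_k)$. Its density in the link of $\tau_j$ is
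$$M_j=\mathbb E[f\mid\tau_j].$$
We call $f$ *$(\varepsilon,i)$-global* if $M_i\le\mu+\varepsilon$ always, and *$(\varepsilon,i)$-strongly global* if $M_i\le\varepsilon$ always. Since $\mathbb EM_i=\mu$, either condition forces $\varepsilon\ge0$.

The *expansion* of $f$ under a walk $N$ on $X(k)$ is $\langle f,(I-N)f\rangle/\mu$. We consider two walks.

- The *down-up walk* keeps $k-1$ random vertices and resamples the remaining one conditionally on them. Its expansion is written $\Phi(f)$.
- The *noise operator* keeps each vertex independently with probability $\rho$ and resamples the rest conditionally on those kept. Its expansion is written $\Phi_\rho(f)$.

### Previous results

The main theorem of Hopkins is the following.

**Theorem H** ([9, Theorems 1.1 and 3.1]). *If $1\le i<k$ and $f$ is $(\varepsilon,i)$-global, then*
$$\Phi(f)\ge\frac{P_i}{k-i}(1-\mu)-c\,\varepsilon,\qquad 
c=\frac{k-i+1}{1+(k-i)\gamma^-_{i-1}}\left(\frac{P_i}{k-i}-\frac{P_{i-1}}{k-i+1}\right).$$

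It gives no information when $\gamma^-_{i-1}=-1/(k-i)$. This happens on the top level of every partite complex.

Earlier work of Gotlib and Kaufman [6] gives the same main term, with an error that grows with the size of the complex. When the nontrivial link eigenvalues are exponentially small in $k$, Bafna, Hopkins, Kaufman and Lovett [3] obtain essentially $\Phi(f)\ge\frac{i+1}{k}(1-\mu)-\binom ki\varepsilon$. Under similarly strong expansion, hypercontractivity gives errors independent of $k$ for strongly global functions [4, 7, 8]. See [9, §1.4] for these comparisons.

The only proof of Theorem H that I know of is the one in [9]. It has four parts:

1. A version of the Gotlib–Kaufman theorem on the Kaufman–Oppenheim orthogonal decomposition, proved by an induction over non-orthogonal decompositions.
2. A level-one inequality, obtained from the least nonzero eigenvalue of an up-down walk.
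3. A Garland lemma for a function-dependent measure on links.
4. A reduction to $i=1$ that tracks the fluctuating densities of $f$ in links.

### What is new

We replace all four parts by one application of Cauchy–Schwarz and a telescoping product, and obtain a stronger statement.

**Theorem 1.** *If $0\le i<k$ and $f$ is $(\varepsilon,i)$-global, then*
$$\Phi(f)\ \ge\ \frac{P_i}{k-i}\,(1-\mu-\varepsilon).$$

Section 2 proves Theorem 1 and checks that it implies Theorem H for all parameters. Sections 3 and 4 are not needed for this. They treat the second main theorem of [9] and the conjecture in [9, §1.4]. No proof below relies on a cited result.

The one-step inequality (4) below is not new. It is the "approximate conservation of variance" of Chen and Eldan [5]. Alev and Rao [2], who also credit Kuikui Liu, iterate it to reprove the Alev–Lau spectral gap bound [1]. An equivalent inequality, taken from [6], is a sub-lemma of part 1 above [9, Lemma B.2]. We prove it directly.

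The new observation is that nothing else is needed if the iteration starts at level $i$, because globalness says at once that much variance remains there. Hopkins works in links at level $i-1$, where he must isolate and bound the level-one component of $f$. That is why his proof needs a decomposition and a bound on negative eigenvalues.

## 2. Proof of the main theorem

### Three consequences of the definitions

Let $j\le k-2$. The variational characterization of $\lambda_2$, with exchangeability, says that for every function $h$ on the vertices of the link,
$$\operatorname{Cov}\big(h(v_a),h(v_b)\mid\tau_j\big)\le\gamma_j\operatorname{Var}\big(h(v_a)\mid\tau_j\big)\qquad(j<a<b\le k).\tag{1}$$

If $h$ is a unit eigenfunction of $A_\tau$ with eigenvalue $\lambda$, then $\sum_{a=j+1}^kh(v_a)$ has conditional second moment $(k-j)(1+(k-j-1)\lambda)$. Hence
$$1+(k-j-1)\gamma_j\ \ge\ 1+(k-j-1)\gamma_j^-\ \ge\ 0.\tag{2}$$
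We use (2) only to check signs.

Finally, for $0\le j\le k$, consider the walk $N_j$ that keeps $j$ random vertices and resamples the rest. Given the kept face, the two ends of a stationary step are independent and identically distributed. So $\langle f,N_jf\rangle=\mathbb EM_j^2$, and
$$V_j:=\mathbb E\operatorname{Var}(f\mid\tau_j)=\mu-\mathbb EM_j^2=\langle f,(I-N_j)f\rangle.\tag{3}$$
In particular, $V_{k-1}=\mu\,\Phi(f)$.

### Proof of Theorem 1

**Step 1: much variance remains after $i$ vertices are revealed.** Since $0\le M_i\le\mu+\varepsilon$ and $\mathbb EM_i=\mu$,
$$V_i=\mu-\mathbb EM_i^2\ \ge\ \mu(1-\mu-\varepsilon).$$

**Step 2: one more vertex removes little of it.** Let $j\le k-2$ and $m=k-j$. Condition on $\tau_j$, and put
$$h(v)=\mathbb E[f\mid v_{j+1}=v],\qquad s=\operatorname{Var}h(v_{j+1}),\qquad H=\sum_{a=j+1}^k h(v_a).$$
By symmetry, $\mathbb E[f\mid v_a]=h(v_a)$ for each of the $m$ indices $a$. This and (1) give
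$$\operatorname{Cov}(f,H)=ms,\qquad \operatorname{Var}H\le ms\,\big(1+(m-1)\gamma_j\big).$$
The Cauchy–Schwarz inequality $\operatorname{Cov}(f,H)^2\le\operatorname{Var}f\cdot\operatorname{Var}H$ now yields
$$s\le\frac{1+(m-1)\gamma_j}{m}\operatorname{Var}f.$$
(If $s=0$, this holds by (2).) By the law of total variance,
$$\mathbb E\operatorname{Var}(f\mid v_{j+1})=\operatorname{Var}f-s\ \ge\ \frac{m-1}{m}(1-\gamma_j)\operatorname{Var}f.$$
Averaging over $\tau_j$, we obtain
$$\frac{V_{j+1}}{k-j-1}\ \ge\ (1-\gamma_j)\,\frac{V_j}{k-j}.\tag{4}$$

**Step 3: telescope.** Apply (4) for $j=i,\dots,k-2$, and then Step 1:
$$\mu\,\Phi(f)=V_{k-1}\ \ge\ \frac{P_i}{k-i}\,V_i\ \ge\ \frac{P_i}{k-i}\,\mu(1-\mu-\varepsilon).\qquad\blacksquare$$

### Theorem 1 implies Theorem H

Substitute $P_{i-1}=(1-\gamma_{i-1})P_i$ into the definition of $c$. This gives
$$c=\frac{P_i}{k-i}\cdot\frac{1+(k-i)\gamma_{i-1}}{1+(k-i)\gamma^-_{i-1}}.$$
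By (2) with $j=i-1$, the second factor is at least $1$ whenever it is defined. Thus $c\ge P_i/(k-i)$. Since $\varepsilon\ge0$, Theorem H follows. $\blacksquare$

**Remark.** With this main term, the coefficient of $\varepsilon$ in Theorem 1 cannot be reduced for any $i\ge1$. Take two disjoint copies of any complex, with equal weights. This does not change the links of nonempty faces, so it does not change $P_i$. The indicator of one copy has $\mu=\varepsilon=\frac12$ and $\Phi(f)=0$, so equality holds.

## 3. Local-to-global small-set expansion with no loss

Let $0\le j\le i\le k$ and $\rho\in[0,1]$. Consider the following hypothesis.

> **(L)** For every $\tau\in X(j)$, every nonzero $(\varepsilon,i-j)$-strongly global Boolean function on the $(k-j)$-faces of the link of $\tau$ has $\Phi_\rho\ge\phi$.

Under (L), Hopkins [9, Corollary 4.6, the formal version of Theorem 1.7] proves that every $(\varepsilon,i)$-strongly global $f$ satisfies
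$$\Phi_\rho(f)\ge\phi-2d_{TV}\big(\mathrm{Bin}(k,\rho),\mathrm{Bin}(k-j,\rho)\big).$$
When the links are also two-sided or partite $\gamma$-expanders, he uses approximate Fourier analysis to replace the error by $\Pr[\mathrm{Bin}(k,\rho)<j]+2^{O(k)}\gamma$. Neither the errors nor the spectral assumption are needed.

**Theorem 2.** *On any complex satisfying (L), every $(\varepsilon,i)$-strongly global $f$ has $\Phi_\rho(f)\ge\phi$.*

*Proof.* Toss $k$ independent coins, each showing heads with probability $\rho$. Let $B$ be the number of heads, and let $B'$ be the number of heads among the last $k-j$ coins. Then $B\le j+B'$.

The noise operator is the average of the walks $N_B$, so (3) gives $\mu\,\Phi_\rho(f)=\mathbb EV_B$.

Write $f_\tau(\sigma)=f(\tau\cup\sigma)$ for the localization of $f$ to the link of $\tau$. The same identity in the link of $\tau_j$, averaged over $\tau_j$, gives $\mathbb E[M_j\Phi_\rho(f_{\tau_j})]=\mathbb EV_{j+B'}$. Here terms with $M_j=0$ are read as zero.

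Revealing more vertices cannot increase the expected conditional variance, so $V_0\ge V_1\ge\dots\ge V_k$. Also, each $f_{\tau_j}$ is $(\varepsilon,i-j)$-strongly global. Therefore
$$\mu\,\Phi_\rho(f)=\mathbb EV_B\ \ge\ \mathbb EV_{j+B'}=\mathbb E\big[M_j\Phi_\rho(f_{\tau_j})\big]\ \ge\ \phi\,\mathbb EM_j=\phi\mu.\qquad\blacksquare$$

## 4. The conjectured main term

Hopkins conjectures [9, §1.4] that the factor $\frac1{k-i}P_i$ in Theorem H can be improved to $\frac{i+1}{k}P_i$. He states this in terms of eigenvalues, with the index shifted by one, and does not specify an error term. We prove it on every complex, with an error no larger than the $\binom ki\varepsilon$ obtained in [3] for near-perfect expanders.

**Theorem 3.** *Take all $\gamma_j\ge0$, as in the formal definition in [9]. If $0\le i<k$ and $f$ is $(\varepsilon,i)$-global, then*
$$\Phi(f)\ \ge\ P_i\left(\frac{i+1}{k}(1-\mu)-\binom{k-1}{i}\varepsilon\right).$$

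The proof repeats Step 2, averaging over the ways to omit one vertex instead of the ways to reveal one. The bound on $\operatorname{Var}H$ below is the Alev–Lau comparison of up-down and down-up walks [1], in probabilistic form.

*Proof.* Put $W_j=\operatorname{Var}M_j=V_0-V_j$. This sequence is nondecreasing, and
$$W_k=\mu(1-\mu),\qquad W_i\le\mu\varepsilon,\qquad W_k-W_{k-1}=\mu\,\Phi(f).$$
For $1\le j\le k$, define $t_j\in[0,j]$ by $W_{j-1}=(1-t_j/j)W_j$, taking $t_j=j$ if $W_j=0$. We claim that
$$t_{j+1}\ge(1-\gamma_{j-1})\,t_j\qquad(1\le j<k).\tag{5}$$

If $W_j=0$, then $t_{j+1}=j+1$ and (5) is clear. Otherwise write $M_j=g(\tau_j)$ and put
$$H=\frac1{j+1}\sum_{v\in\tau_{j+1}}g(\tau_{j+1}\setminus\{v\}).$$
By exchangeability, each term $g(\tau_{j+1}\setminus\{v\})$ has variance $W_j$, and has covariance $W_j$ with $M_{j+1}$.

Two distinct terms are jointly distributed as $g(\tau_{j-1}\cup\{v_j\})$ and $g(\tau_{j-1}\cup\{v_{j+1}\})$. Given $\tau_{j-1}$, both have mean $M_{j-1}$. By (1) and the law of total covariance, their covariance is at most
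$$W_{j-1}+\gamma_{j-1}(W_j-W_{j-1})=W_j\Big(1-\frac{(1-\gamma_{j-1})t_j}{j}\Big).$$
Distinct pairs make up a $\frac{j}{j+1}$ fraction of all pairs of terms. Cauchy–Schwarz therefore gives
$$W_j^2=\operatorname{Cov}(M_{j+1},H)^2\le W_{j+1}\operatorname{Var}H\le W_{j+1}W_j\Big(1-\frac{(1-\gamma_{j-1})t_j}{j+1}\Big).$$
Dividing by $W_{j+1}W_j$ proves (5).

Now let $\theta=\frac1{i+1}\max_{i<j\le k}t_j$. All factors $1-\gamma_j$ lie in $[0,1]$, so (5) gives $t_k\ge(i+1)P_i\,\theta$. If $\theta\le1$, then
$$W_i=W_k\prod_{j=i+1}^k\Big(1-\frac{t_j}{j}\Big)\ \ge\ W_k(1-\theta)\prod_{j=i+2}^k\Big(1-\frac{i+1}{j}\Big)=\frac{(1-\theta)W_k}{\binom{k}{i+1}}.$$
Thus $\theta W_k\ge W_k-\binom k{i+1}W_i$, and this inequality is trivial if $\theta>1$. Hence
$$\mu\,\Phi(f)=\frac{t_kW_k}{k}\ \ge\ \frac{i+1}{k}P_i\,\theta W_k\ \ge\ \frac{i+1}{k}P_i\,\mu\Big(1-\mu-\binom{k}{i+1}\varepsilon\Big).$$
The theorem follows because $\frac{i+1}{k}\binom k{i+1}=\binom{k-1}{i}$. $\blacksquare$

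The factor $\frac{i+1}{k}$ is optimal. View the cube $\{0,1\}^k$ as a $k$-partite complex, so that one may take all $\gamma_j=0$. The parity of $i+1$ coordinates is $(0,i)$-global, with $\mu=\frac12$ and $\Phi(f)=\frac{i+1}{2k}$, so equality holds.

Theorem 3 does not subsume Theorem 1, since its error grows with $k$. I do not know whether its main term can be combined with an error independent of $k$ on weak expanders.
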